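\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\|#1\|}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Diophantine tori under anisotropic friction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2009 Celletti and Chierchia proved that the Diophantine tori of the spin-orbit problem persist under a smallness condition independent of the dissipation. The extensions of their theorem to several degrees of freedom assume that friction acts at the same rate in all directions, so that the flow is conformally symplectic. We determine how far this assumption can be dropped. A translated-torus theorem holds, uniformly in the dissipation, as long as at most one friction rate is negligible with respect to the largest. The theorem allows nonlinear friction and does not require normal hyperbolicity. With two negligible rates it fails, even for positive definite friction and a convex Hamiltonian. In particular, for time-periodic perturbations, persistence is uniform over all bounded positive definite friction matrices if and only if there are at most two degrees of freedom.
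\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Isotropic friction}
Let $(\theta,r)\in\T^n\times\R^n$ be angle-action variables, and let $x\in\T^m$, $m\geq0$, be external angles moving with constant velocity $\dot x=\nu$. We write $\varphi=(\theta,x)$ and fix $\alpha=(\omega,\nu)\in\R^{n+m}$ such that, for some $\gamma>0$ and $\tau\geq1$,
\begin{equation}\label{DC}
|k\cdot\alpha|\geq\gamma|k|^{-\tau}\qquad\text{for all }k\in\Z^{n+m}\setminus\{0\}.
\end{equation}
Consider a real analytic Hamiltonian
\begin{equation}\label{H}
H(\varphi,r)=\omega\cdot r+\tfrac12\,Qr\cdot r+R(\varphi,r)+f(\varphi,r),\qquad R=O(r^3),
\end{equation}
where $Q$ is a constant invertible symmetric matrix and $f$ is small. Our object of study is the system
\begin{equation}\label{sys}
\dot\theta=\partial_rH+Y^\theta,\qquad \dot r=-\partial_\theta H-Dr+Y^r+\mu .
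\end{equation}
The real matrix $D$ is the \emph{friction matrix}, the field $Y(\varphi,r)$ collects the other non-Hamiltonian forces, and the \emph{translation} $\mu\in\R^n$ is a free parameter, physically a constant torque. An \emph{$\alpha$-torus} of \eqref{sys} is a continuous map
\[
\varphi\mapsto(\theta+u(\varphi),\,x,\,v(\varphi)),\qquad u,v:\T^{n+m}\to\R^n,
\]
which sends the lines $t\mapsto\varphi+t\alpha$ to solutions.

When $D=\eta I$ and $Y=0$, the flow multiplies the symplectic form by $e^{-\eta t}$, and the following is known.

\begin{thm*}[Isotropic friction]
If $f$ is small enough, then for every $\eta$ in a given bounded interval there is a translation $\mu$ for which \eqref{sys}, with $D=\eta I$ and $Y=0$, has an analytic $\alpha$-torus.
\end{thm*}

The smallness condition on $f$ does not involve $\eta$. This matters in Celestial Mechanics, where tidal friction is far weaker than the conservative perturbations. The result is due to Celletti and Chierchia \cite{CC} for the spin-orbit problem. Versions in any dimension were proved by Stefanelli and Locatelli \cite{SL}, by Calleja, Celletti and de la Llave \cite{CCL}, and by Massetti \cite{Ma}, who states it as an analogue of R\"ussmann's translated curve theorem \cite{Ru}.

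\subsection{The loss of the conformal structure}
Two bodies, or two coupled pendula, have no reason to dissipate at the same rate. As soon as $D$ is not scalar the flow is not conformally symplectic, the tori need not be Lagrangian, and the proofs above do not apply.

The general theory of quasi-periodic motions \cite{Mo,BMS,BHS,CH} needs no geometric structure. It either uses further parameters, to control the normal dynamics, or asks the perturbation to be small with respect to the normal hyperbolicity. Averaging weakens the latter requirement without removing it. For instance, the weakly attracting tori of Hairer and Lubich \cite{HL} are obtained when the dissipation dominates an exponentially small remainder.

We are left with the following question: \emph{does the isotropic theorem hold for other friction matrices, with the same $n$ parameters and a threshold independent of the friction?}

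\subsection{Main results}
We denote by $|\cdot|_s$ the supremum norm on the complex domain $U_s=\{|\Im\varphi|<s,\ |r|<s\}$, by $|D|$ the Euclidean operator norm, and by $\av{\cdot}$ the mean over $\T^{n+m}$.

Given $0<\kappa\leq1$, we say that $D$ is \emph{$\kappa$-admissible} if at most one of its eigenvalues, counted with multiplicity, lies in the strip $|\Re z|<\kappa|D|$. The condition is invariant under scaling. It allows $D=0$, multiple or non-real eigenvalues outside the strip, and one eigenvalue that is zero or arbitrarily small.

\begin{thm}[Translated torus]\label{A}
Given $n,m,\gamma,\tau,s,\kappa$ and $M\geq1$, there exist $\eps_0,C>0$ with the following property. Assume that $|Q|,|Q^{-1}|,|R|_s,|D|\leq M$, that $D$ is $\kappa$-admissible, and that
\begin{equation}\label{hyp}
|f|_s,\ |Y|_s\leq\eps\leq\eps_0,\qquad |Y|_s\leq M|D|,\qquad \av{\partial_rY^r(\cdot,0)}=0 .
\end{equation}
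Then for some $\mu$ the system \eqref{sys} has an $\alpha$-torus, analytic on $|\Im\varphi|<s/2$, with
\[
|u|+|v|\leq C\eps\ \text{ on this strip},\qquad |\mu|\leq C\big(\eps|D|+|Y|_s\big).
\]
If all the eigenvalues of $D$ have real part at least $\kappa|D|>0$, the torus attracts nearby orbits at exponential rate at least $\kappa|D|/2$.
\end{thm}

The last condition in \eqref{hyp} is a normalization: it says that $D$ contains all the averaged linear friction. No lower bound on $|D|$ in terms of $f$ is required.

A symmetric $2\times2$ matrix is always $1$-admissible. So in two degrees of freedom the answer to our question is positive, whatever the signs and the ratio of the rates.

\begin{thm}[Two degrees of freedom]\label{B}
Let $n\leq2$ and $Y=0$. If $f$ is small enough, then for every symmetric $D$ with $|D|\leq M$ there is a translation $\mu$ for which \eqref{sys} has an analytic $\alpha$-torus.
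\end{thm}

Theorem \ref{A} prescribes the frequency and finds the torque. One may instead prescribe the torque and let the system choose its frequency.

\begin{thm}[Quasi-periodic attractors]\label{C}
Let $h$ be real analytic near a closed ball $\mathbb B\subset\R^n$, with $\det h''\neq0$ on $\mathbb B$, and let $\nu$ be Diophantine. Fix $\kappa,M,\beta>0$ and a complex neighborhood of $\T^{n+m}\times\mathbb B$. There is $\eps_0>0$ with the following property. Let $f$ be real analytic with $|f|\leq\eps_0$ on this neighborhood. Let $0<|D|\leq M$, and assume that all the eigenvalues of $D$ have real part at least $\kappa|D|$. Then the system
\[
\dot\theta=\partial_r(h+f),\qquad \dot r=-\partial_\theta f-D(r-\Omega)
\]
has an attracting analytic torus with Diophantine quasi-periodic motion, for all $\Omega\in\mathbb B$ outside a set of measure at most $\beta$.
\end{thm}

From three degrees of freedom on, the answer is negative.

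\begin{thm}[Two slow rates]\label{D}
Let $n\geq3$, $m\geq1$, $Q=I$, $R=0$ and $Y=0$, and let $\alpha$ satisfy \eqref{DC}. For all $s,\eps>0$ there exist a real analytic $f$ with $|f|_s<\eps$ and a symmetric positive definite $D$ with $|D|<\eps$ such that \eqref{sys} has no $\alpha$-torus for any $\mu\in\R^n$. Exactly two eigenvalues of $D$ are smaller than $|D|/2$.
\end{thm}

Thus ``at most one'' cannot be replaced by ``at most two'' in Theorem \ref{A}, and the bound $n\leq2$ in Theorem \ref{B} is optimal. Theorem \ref{D} excludes all continuous $\alpha$-tori, even those far from $r=0$. The perturbation we construct is time-periodic and depends on the actions. We do not know whether it can be chosen autonomous, or of the form $f(\varphi)$.

The proof of Theorem \ref{A} uses Moser's counter terms \cite{Mo}, Zehnder's approximate inverses \cite{Z} and a frame adapted to the torus, as in \cite{LGJV,CCL}. In those last two works the normal variational equation has constant coefficients in the adapted frame. Here it does not, and we do not try to reduce it. We show instead that its matrix is $D+O(\eps|D|)$ rather than $D+O(\eps)$, by estimating how far the torus is from being Lagrangian. A relative error of this size can be absorbed at every scale of $D$.

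\subsection{An application to coupled rotators}
In Section \ref{appl} we apply these results to the equations
\[
\ddot\theta_j+\eta_j\dot\theta_j+\partial_{\theta_j}V(\theta,\nu t)=\mu_j,\qquad j=1,\dots,n .
\]
They model spinning bodies with different tidal constants, or Josephson junctions with different resistances. For two rotators, one threshold on $V$ serves for all bounded $(\eta_1,\eta_2)$, including the case where one rotator is not damped at all.

\section{A translated-torus theorem for general friction}\label{main}

In this section the hypotheses of Theorem \ref{A} are in force. Constants depend only on $n,m,\gamma,\tau,s,\kappa,M$.

\subsection{Complex extensions}
For a scalar, vector or matrix function $g=\sum g_ke^{ik\cdot\varphi}$ we set
\[
\norm{g}_{\sigma,p}=\sum_k|g_k|(1+|k|)^pe^{\sigma|k|},\qquad \norm{g}_\sigma=\norm{g}_{\sigma,3\tau+1},
\]
where $|k|=\sum|k_j|$, $p\geq0$ and $0\leq\sigma\leq3s/4$. These are Banach algebra norms, log-convex in $\sigma$, and
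\begin{equation}\label{cauchy}
\norm{g}_{\sigma-\beta,p+q}\leq C_q\,\beta^{-q}\norm{g}_{\sigma,p},\qquad 0<\beta\leq\sigma .
\end{equation}
We write $L=\alpha\cdot\partial_\varphi$ and $\Pi g=g-\av g$. By \eqref{DC},
\[
\norm{L^{-1}\Pi g}_{\sigma,p}\leq\gamma^{-1}\norm g_{\sigma,p+\tau}.
\]

Let $w=(u,v)$. If $g$ is holomorphic and bounded on $U_{7s/8}$, then $w\mapsto g(\theta+u,x,v)$ is holomorphic for the norm $\norm{\cdot}_\sigma$ on a ball of fixed radius, where it is bounded by $C|g|_{7s/8}$. To see this, expand $g$ in powers of $(u,v)$ and apply Cauchy's inequalities to the coefficients. We use this fact for $H$, $Y$ and their derivatives.

\subsection{The operator $F$}
Let $X$ be the right-hand side of \eqref{sys} without $\mu$, and let
\[
Z=(Y^\theta,\ Y^r-Dr)
\]
be its non-Hamiltonian part. By \eqref{hyp}, $|Z|_s\leq C|D|$. We look for a zero of
\[
F(w,\mu)=(\omega+Lu,\ Lv)-X(\theta+u,x,v)-(0,\mu),
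\]
normalized by $\av u=0$. We have $\norm{F(0,0)}_{3s/4,0}\leq C\eps$. For small $w$ and $\Delta$,
\begin{equation}\label{quad}
\norm{F(w+\Delta,\mu+b)-F(w,\mu)-F'(w,\mu)(\Delta,b)}_{\sigma,0}\leq C\norm\Delta_\sigma^2 .
\end{equation}

\subsection{Cohomological equations}
Admissibility is used only in the following lemma.

\begin{lemma}[The normal equation]\label{cohom}
There are $\delta,C>0$ with the following property. Let $A,S,B$ be matrix functions, real on $\T^{n+m}$, such that
\[
\norm{A-D}_{\sigma,2\tau}\leq\delta|D|,\qquad \norm{S-Q}_{\sigma,0}\leq\delta,\qquad\norm{B-I}_{\sigma,\tau}\leq\delta .
\]
For every vector $c$ and every $g$ with $\norm g_{\sigma,\tau}<\infty$, the system
\begin{equation}\label{normal}
L\zeta+A\zeta-Bb=g,\qquad \av{S\zeta}=c
\end{equation}
has a unique solution $(\zeta,b)$ with $b$ constant and $\norm\zeta_{\sigma,0}<\infty$. Moreover
\[
\norm\zeta_{\sigma,0}+|b|\leq C\big(\norm g_{\sigma,\tau}+|c|\big).
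\]
\end{lemma}

\begin{proof}
The $\kappa$-admissible matrices of norm one form a compact set. It is therefore enough to fix one of them, $A_0$, and to treat
\[
A=\eta(A_0+N),\qquad 0\leq\eta\leq M,\qquad\norm N_{\sigma,2\tau}\leq2\delta,
\]
with $\delta$ and $C$ depending on $A_0$. If $\eta=0$ we take $A_0=I$ and $N=0$.

The real matrix $A_0$ has at most one eigenvalue on the imaginary axis, so such an eigenvalue is $0$ and is simple. After a real change of basis, $A_0=A_h$ or $A_0=\operatorname{diag}(A_h,0)$, where $A_h$ has no imaginary eigenvalue. This replaces $Q$ by another invertible matrix; its symmetry will not be used. The resolvent of $A_h$ is bounded on the imaginary axis, hence
\begin{equation}\label{res}
\big|(iy\pm\eta A_h)^{-1}\big|\leq\frac{C}{|y|+\eta},\qquad y\in\R,\quad (y,\eta)\neq(0,0).
\end{equation}

\emph{Step 1: the slow direction.} Suppose that $A_0=\operatorname{diag}(A_h,0)$, and split $\zeta=(\zeta_1,\zeta_2)$ and $N=(N_{ij})$ accordingly. We look for a row vector $\ell(\varphi)$ such that
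\[
L\ell-\eta\,\ell A_h=\eta\big(N_{21}+\ell N_{11}-(N_{22}+\ell N_{12})\ell\big).
\]
By \eqref{res}, the inverse of the operator on the left has norm at most $C/\eta$ for $\norm{\cdot}_{\sigma,2\tau}$. The contraction principle gives a real solution with $\norm\ell_{\sigma,2\tau}\leq C\delta$. Put $a=N_{22}+\ell N_{12}$. A direct computation gives
\[
(\ell,1)(L\zeta+A\zeta)=(L+\eta a)(\ell\zeta_1+\zeta_2).
\]
We now replace $\zeta_2$ by $e^{\eta L^{-1}\Pi a}(\ell\zeta_1+\zeta_2)$. This change of unknown is $C\delta$-close to the identity for $\norm\cdot_{\sigma,\tau}$. It turns \eqref{normal} into a system of the same form, in which $S$ and $B$ satisfy their hypotheses with $C\delta$ in place of $\delta$, and
\[
A=\eta(A_1+N_1),\qquad A_1=\operatorname{diag}(A_h,\av a),\qquad\norm{N_1}_{\sigma,0}\leq C\delta .
\]
Moreover \emph{the last row of $N_1$ is zero}. When $A_0=A_h$ we simply set $A_1=A_h$ and $N_1=N$.

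\emph{Step 2: solution.} Let $\mathcal R$ be the inverse of $L+\eta A_1$ on functions of zero mean. Since $\av a$ is real, \eqref{DC} and \eqref{res} give
\[
\norm{\mathcal R\Pi g}_{\sigma,0}\leq C\norm g_{\sigma,\tau}.
\]
Since $N_1$ takes its values in the hyperbolic block, \eqref{res} also gives
\[
\norm{\eta\,\mathcal R\Pi N_1\zeta}_{\sigma,0}\leq C\delta\norm\zeta_{\sigma,0},
\]
with no loss of derivatives. Write $\zeta=\bar\zeta+\tilde\zeta$ with $\bar\zeta=\av\zeta$. The system is equivalent to
\begin{align*}
\tilde\zeta&=\mathcal R\Pi\big(g+(B-I)b-\eta N_1\zeta\big),\\
Q\bar\zeta&=c-\av{(S-Q)\zeta},\\
b-\eta A_1\bar\zeta&=\av{\eta N_1\zeta-(B-I)b-g}.
\end{align*}
The left-hand sides define a triangular operator on $(\tilde\zeta,\bar\zeta,b)$ with uniformly bounded inverse. The unknowns enter the right-hand sides through an operator of norm at most $C\delta$. A Neumann series concludes the proof.
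\end{proof}

\subsection{The linearized problem}
Given a small $w$, set
\[
W=I+\partial_\theta u,\qquad V=\partial_\theta v,\qquad P=VW^{-1},\qquad\Lambda=\begin{pmatrix}W\\V\end{pmatrix},
\]
\[
\mathcal M=\begin{pmatrix}W&0\\V&W^{-T}\end{pmatrix},\qquad
\mathcal M^{-1}=\begin{pmatrix}W^{-1}&0\\-W^TP&W^T\end{pmatrix}.
\]
Below, subscripts denote Jacobian matrices, evaluated at $(\theta+u,x,v)$.

\begin{lemma}[Relative size of the normal matrix]\label{frame}
Let $\eps$ and $\norm w_\sigma$ be small, and put $E=F(w,\mu)$. Then
\begin{equation}\label{red}
\mathcal M^{-1}F'(w,\mu)\Big(\mathcal M\binom\xi\zeta,\,b\Big)
=\binom{L\xi-S\zeta}{L\zeta+A\zeta-W^Tb}+\mathcal E\binom\xi\zeta,
\end{equation}
where $S,A,\mathcal E$ are matrix functions and
\[
\norm{\mathcal E}_{\sigma,0}\leq C\norm E_{\sigma,\tau+1},\qquad\norm{S-Q}_{\sigma,0}\leq C(\eps+\norm w_\sigma).
\]
Moreover there is a real matrix function $T$ with $\norm{T-I}_\sigma\leq C\eps$ such that
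\begin{equation}\label{rel}
\norm{T^{-1}(AT+LT)-D}_{\sigma,2\tau}\leq C(\eps+\norm w_\sigma)\,|D| .
\end{equation}
\end{lemma}

\begin{proof}
Let $X'$ be the Jacobian of $X$ with respect to $(\theta,r)$. Differentiating the definition of $E$ with respect to $\theta$, we get
\begin{equation}\label{tan}
L\Lambda=X'\Lambda+\partial_\theta E .
\end{equation}
Hence $F'(\Lambda\xi,0)=\Lambda L\xi+(\partial_\theta E)\xi$. For $p=W^{-T}\zeta$,
\[
F'\big((0,p),b\big)=\big(-X^\theta_rp,\ Lp-X^r_rp-b\big).
\]
We apply $\mathcal M^{-1}$, write $W^TLp=L\zeta-(LW)^Tp$, and substitute
\[
LW=(X^\theta_\theta+X^\theta_rP)W+\partial_\theta E^\theta .
\]
Up to terms linear in $\partial_\theta E$, this gives \eqref{red} with $S=W^{-1}X^\theta_rW^{-T}$ and with the normal matrix
\begin{equation}\label{raw}
W^T\big(PX^\theta_r-P^T(X^\theta_r)^T-X^r_r-(X^\theta_\theta)^T\big)W^{-T}.
\end{equation}
The bound on $S-Q$ follows from \eqref{H} and \eqref{hyp}.

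For the Hamiltonian part of $X$, the last two terms of \eqref{raw} cancel, and $X^\theta_r=H_{rr}$ is symmetric. Its contribution to \eqref{raw} is therefore
\[
\Gamma\,W^{-1}H_{rr}W^{-T},\qquad\Gamma=W^TV-V^TW=\Lambda^T\mathcal J\Lambda,\qquad
\mathcal J=\begin{pmatrix}0&I\\-I&0\end{pmatrix}.
\]
The matrix $\Gamma$ measures how far the torus is from being Lagrangian. We estimate it by the argument which shows that invariant tori of Hamiltonian systems are isotropic \cite{He,LGJV}. It has zero mean, because $\Gamma_{ij}=\partial_{\theta_j}(W^Tv)_i-\partial_{\theta_i}(W^Tv)_j$. The Hamiltonian part of $X'$ is infinitesimally symplectic, so \eqref{tan} gives
\[
L\Gamma=\Lambda^T(Z'^T\mathcal J+\mathcal JZ')\Lambda+(\partial_\theta E)^T\mathcal J\Lambda+\Lambda^T\mathcal J\,\partial_\theta E .
\]
Thus $\norm{\Gamma-\Gamma_Z}_{\sigma,0}\leq C\norm E_{\sigma,\tau+1}$, where
\[
\Gamma_Z=L^{-1}\Pi\big(\Lambda^T(Z'^T\mathcal J+\mathcal JZ')\Lambda\big).
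\]
We put the term containing $\Gamma-\Gamma_Z$ into $\mathcal E$ and define
\[
A=W^T\big(PZ^\theta_r-P^T(Z^\theta_r)^T-Z^r_r-(Z^\theta_\theta)^T\big)W^{-T}+\Gamma_ZW^{-1}H_{rr}W^{-T}.
\]
This proves \eqref{red}.

The point is that $A$ is \emph{linear in $Z$}, and $Z$ has size $C|D|$. Replacing $w$ by $0$ and $H_{rr}$ by $Q$ therefore changes $A$ by at most $C(\eps+\norm w_\sigma)|D|$ in the norm $\norm\cdot_{\sigma,2\tau}$. Here one derivative is lost in $\Lambda$ and $\tau$ derivatives in $L^{-1}$, which explains the exponent $3\tau+1$ in $\norm\cdot_\sigma$. The result of the replacement is $D+A_Y$, where
\[
A_Y=-Y^r_r-(Y^\theta_\theta)^T+L^{-1}\big(Y^r_\theta-(Y^r_\theta)^T\big)Q\qquad\text{at }r=0 .
\]
By \eqref{hyp}, $A_Y$ has zero mean, and both $A_Y$ and $L^{-1}A_Y$ have norm at most $C|Y|_s$. Take $T=I-L^{-1}A_Y$. Then
\[
AT+LT=(A-A_Y)-A\,L^{-1}A_Y .
\]
Since $\norm A_{\sigma,2\tau}\leq C|D|$, estimate \eqref{rel} follows.
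\end{proof}

\begin{prop}\label{inverse}
There are $\delta_0,C,\tau'>0$ such that the following holds when $\eps\leq\delta_0$, $\norm w_\sigma\leq\delta_0$ and $0<\beta\leq\sigma$. For every $g$ with $\norm g_{\sigma,0}<\infty$ there is $(\Delta,b)$, with $\av{\Delta^\theta}=0$, such that
\begin{align}
\norm\Delta_{\sigma-\beta}+|b|&\leq C\beta^{-\tau'}\norm g_{\sigma,0},\label{inv1}\\
\norm{F'(w,\mu)(\Delta,b)-g}_{\sigma-\beta,0}&\leq C\beta^{-\tau'}\norm{F(w,\mu)}_{\sigma,0}\norm g_{\sigma,0}.\label{inv2}
\end{align}
If $F(w,\mu)=0$, then every solution of $F'(w,\mu)(\Delta,b)=g$ with $\av{\Delta^\theta}=0$ and $\norm\Delta_\sigma<\infty$ satisfies \eqref{inv1}.
\end{prop}

\begin{proof}
Write $\mathcal M^{-1}g=(g_1,g_2)$ and drop $\mathcal E$ from \eqref{red}. The resulting system is equivalent to
\[
L\zeta+A\zeta-W^Tb=g_2,\qquad\av{S\zeta}=-\av{g_1},\qquad\Pi\xi=L^{-1}\Pi(g_1+S\zeta).
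\]
After the substitution $\zeta=T\hat\zeta$, the first two equations take the form \eqref{normal}, with matrices $T^{-1}(AT+LT)$, $ST$ and $T^{-1}W^T$. By Lemma \ref{frame}, Lemma \ref{cohom} applies on the strip of width $\sigma-\beta/2$. It determines $\zeta$ and $b$ uniquely. The third equation determines $\Pi\xi$. Since $\av W=I$, the normalization $\av{W\xi}=0$ determines $\av\xi$.

Set $\Delta=\mathcal M(\xi,\zeta)$. Inequality \eqref{inv1} follows from Lemma \ref{cohom} and \eqref{cauchy}. The error in \eqref{inv2} is $\mathcal M\mathcal E(\xi,\zeta)$, and is bounded by Lemma \ref{frame} and \eqref{cauchy}. If $F(w,\mu)=0$ then $\mathcal E=0$, so the last assertion follows from the uniqueness just noted.
\end{proof}

\subsection{Proof of Theorems \ref{A} and \ref{B}}
By Proposition \ref{inverse} and \eqref{quad}, Newton's scheme converges (Proposition \ref{newton}). It gives a real zero $(w,\mu)$ of $F$ with $\av u=0$ and $\norm w_{s/2}\leq C\eps$.

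To estimate $\mu$, multiply the $r$-component of $F=0$ by $W^T$, multiply the $\theta$-component by $V^T$, subtract and average. Integration by parts gives $\av{W^TLv-V^T(\omega+Lu)}=0$. The Hamiltonian terms add up to the $\theta$-gradient of $H(\theta+u,x,v)$, whose mean is zero. What remains is
\begin{equation}\label{balance}
\mu=\av{W^T(Dv-Y^r)+V^TY^\theta},
\end{equation}
which gives the stated bound.

Suppose now that the spectrum of $D$ lies in $\Re z\geq\kappa|D|>0$. By compactness there is a scalar product $(\cdot,\cdot)_D$, uniformly equivalent to the Euclidean one, such that
\[
(D\zeta,\zeta)_D\geq\tfrac34\kappa|D|\,(\zeta,\zeta)_D .
\]
Use the coordinates $(\varphi,\zeta)\mapsto(\theta+u,\,x,\,v+W^{-T}T\zeta)$ near the torus. By Lemma \ref{frame} with $E=0$, the system reads
\[
\dot\varphi=\alpha+O(\zeta),\qquad\dot\zeta=-\big(D+O(\eps|D|)\big)\zeta+O(\zeta^2).
\]
For $\eps_0$ small we get $\frac d{dt}(\zeta,\zeta)_D\leq-\kappa|D|(\zeta,\zeta)_D$ in a neighborhood of $\zeta=0$. This proves Theorem \ref{A}.

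A symmetric matrix has an eigenvalue equal to $\pm|D|$. For $n\leq2$ it is therefore $1$-admissible, and Theorem \ref{B} follows. \qed

\begin{rmk}
Theorem \ref{A} is not confined to nearly integrable systems or to linear friction. Let
\[
H^0=\omega\cdot r+\tfrac12Q(\varphi)r\cdot r+O(r^3),\qquad\det\av Q\neq0 .
\]
One step of Birkhoff normalization makes $Q$ constant. In these coordinates let $Z$ be any analytic vector field such that $D_0=-\av{\partial_rZ^r(\cdot,0)}$ is non-zero and has no imaginary eigenvalue, except possibly a simple zero. The theorem then applies to the Hamiltonian $H^0+f$ perturbed by $\eta Z$, with $D=\eta D_0$. It only requires $f$ and $\eta$ to be small, with no relation between them.
\end{rmk}

\section{Quasi-periodic attractors. Elimination of the translation}

\begin{proof}[Proof of Theorem \ref{C}]
Fix $\tau>n+m$, larger than a Diophantine exponent of $\nu$. Let $\mathbb B_\gamma$ be the compact set of those $\rho\in\mathbb B$ for which $\alpha(\rho)=(\nabla h(\rho),\nu)$ satisfies \eqref{DC}. Since $\nabla h$ is a local diffeomorphism, we can fix $\gamma$ so that $\mathbb B\setminus\mathbb B_\gamma$ has measure less than $\beta/2$.

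Let $\rho\in\mathbb B_\gamma$ and replace $r$ by $\rho+r$. The system takes the form \eqref{sys}, with $Y=0$ and $\mu=D(\Omega-\rho)$, and with uniform bounds on some domain $U_s$. Let $F_\rho$ be the corresponding operator, and $(w_\rho,\mu_\rho)$ the zero given by Theorem \ref{A}. By \eqref{balance}, the original system has an attracting $\alpha(\rho)$-torus when $\Omega$ equals
\[
\Omega(\rho)=\rho+D^{-1}\av{W_\rho^TDv_\rho}.
\]
The matrix $D/|D|$ has norm one and determinant at least $\kappa^n$. Hence $|D^{-1}|\,|D|\leq C$, and $|\Omega(\rho)-\rho|\leq C\eps_0$.

We now vary $\rho$. We have
\[
F_\rho(w,\mu)=\alpha(\rho)\cdot\partial_\varphi w-\big(\nabla h(\rho+v)-\nabla h(\rho)+\partial_rf,\ -\partial_\theta f-Dv+\mu\big),
\]
with $f$ evaluated at $(\theta+u,x,\rho+v)$. The derivative of this expression with respect to $\rho\in\mathbb B$ is $O(\norm w_{s/2}+\eps_0)$. So for $\rho,\rho'\in\mathbb B_\gamma$,
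\[
\norm{F_\rho(w_{\rho'},\mu_{\rho'})}_{s/4,0}\leq C\eps_0|\rho-\rho'| .
\]
Proposition \ref{lip} gives $\norm{w_\rho-w_{\rho'}}_0\leq C\eps_0|\rho-\rho'|$. Thus $\rho\mapsto\Omega(\rho)-\rho$ is $C\eps_0$-Lipschitz, with $C$ independent of $D$.

It follows that $\Omega(\mathbb B_\gamma)$ has measure at least $(1-C\eps_0)^n$ times that of $\mathbb B_\gamma$. It also lies within distance $C\eps_0$ of $\mathbb B$. For $\eps_0$ small it covers $\mathbb B$ up to a set of measure at most $\beta$.
\end{proof}

\section{Two slow rates. Proof of Theorem \ref{D}}

A Hamiltonian perturbation can transmit a small fraction of the fast friction to the slow directions, and need not do so symmetrically. We use this to turn two slow contractions into a slow rotation, which we then force at resonance. The Hamiltonian is chosen so that the slow equation is exactly linear.

It is enough to treat $n=3$ and $m=1$. Further external angles can be ignored. Further degrees of freedom can be left uncoupled, with the friction rate $\eta$ introduced below. We write
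\[
r=(r_1,y),\qquad\theta=(\theta_1,\vartheta),\qquad\omega=(\omega_1,\omega_*),\qquad\mu=(\mu_1,\mu_*),
\]
with second components in $\R^2$. The remaining notation is independent of Section \ref{main}.

\subsection{The friction matrix}
Let $\delta>0$ be small, and set
\[
q(\theta_1)=\frac1{1+\delta\cos\theta_1},\qquad\psi=\theta_1+\delta\sin\theta_1,
\]
so that $d\psi=d\theta_1/q$. A function of $\theta_1$ has two means, $[\,\cdot\,]_\theta$ and $[\,\cdot\,]_\psi$, taken with respect to $\theta_1$ and to $\psi$. For $e=(1,0)^T$ and $\lambda\in[5,7]$, let
\[
g(\theta_1)=\delta e+2\delta^4\cos\theta_1\binom\lambda4,\qquad
G=\delta^2ee^T+\delta^6\begin{pmatrix}5&2\\2&1\end{pmatrix}.
\]
Then $[g]_\theta=\delta e$ and $[g]_\psi=\delta e+\delta^5(\lambda,4)^T$. Define $a\in\R^2$ by
\begin{equation}\label{defa}
\big(I-[gg^T]_\theta\big)a=(I-G)[g]_\theta .
\end{equation}
Since $[gg^T]_\theta=\delta^2ee^T+O(\delta^8)$, we have $a=\delta e+O(\delta^7)$. Therefore
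\begin{align*}
G-aa^T&=\delta^6\begin{pmatrix}5&2\\2&1\end{pmatrix}+O(\delta^8),\\
N:=G-a[g]_\psi^T&=\delta^6\begin{pmatrix}5-\lambda&-2\\2&1\end{pmatrix}+O(\delta^8).
\end{align*}
By the intermediate value theorem we can choose $\lambda=6+O(\delta^2)$ so that
\begin{equation}\label{ell}
\operatorname{tr}N=0,\qquad\det N=\delta^{12}\big(3+O(\delta^2)\big)>0 .
\end{equation}
We fix $\delta$ and $\lambda$; from now on constants may depend on them. For $\eta>0$ put
\[
D=\eta\begin{pmatrix}1&a^T\\a&G\end{pmatrix}.
\]
This matrix is positive definite because $G-aa^T$ is. For small $\delta$, the matrix $D/\eta$ is close to $\operatorname{diag}(1,0,0)$.

\subsection{The resonance}
Let $P=2\pi/|\omega_1|$. Along $\psi=\psi_0+\omega_1t$, consider the $P$-periodic equation
\begin{equation}\label{adj}
\dot\xi=\eta\,(G-ag^T)^T\xi .
\end{equation}
Its monodromy is $I+\eta PN^T+O(\eta^2)$, and has determinant one by Liouville's formula and \eqref{ell}. For small $\eta$ it is therefore elliptic, and \eqref{adj} has a Floquet solution
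\[
\xi(t)=e^{i\varrho t}\xi_0(\psi),\qquad\varrho=\eta\sqrt{\det N}+O(\eta^2),\qquad\xi_0=\xi_*+O(\eta).
\]
Here $\varrho$ is real and continuous in $\eta$, the function $\xi_0$ is $2\pi$-periodic, and $\xi_*$ is an eigenvector of $N^T$ for a non-real eigenvalue. Such a vector is not a multiple of a real one, so $a\cdot\xi_*\neq0$ (the dot product is bilinear).

The ratio $\nu/\omega_1$ is irrational. Hence there are arbitrarily small $\eta>0$ such that
\[
\varrho+k\nu=l\omega_1\qquad\text{for some }k,l\in\Z .
\]
Both integers are non-zero, because $0<\varrho<\min(|\omega_1|,|\nu|)$. For such an $\eta$ there is a complex trigonometric polynomial $z(\theta_1)$ with
\begin{equation}\label{defz}
\big[\big(ik\nu+\eta(1+a\cdot g)\big)z\big]_\theta=0,\qquad
\big[(a\cdot\xi_0)\,e^{il\psi}z\big]_\psi\neq0 .
\end{equation}
Otherwise the second linear form in $z$ would be a multiple of the first. The nowhere vanishing function $(a\cdot\xi_0)e^{il\psi}/q$ would then be a constant multiple of $ik\nu+\eta(1+a\cdot g)$. This is impossible, since their winding numbers are $l\neq0$ and $0$. Multiplying by a constant, we can make $z$ as small as we like on any given strip.

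\subsection{The Hamiltonian}
Put $g_0(\theta_1,x)=\Re\big(z(\theta_1)e^{ikx}\big)$. Define $b(\theta_1)\in\R^2$ and $V(\theta_1,x)\in\R$ by
\begin{align*}
b'&=-\eta\big(a-g+Gg-(a\cdot g)g\big),&[b]_\psi&=-\omega_1[g]_\theta,\\
\partial_{\theta_1}V&=\nu\,\partial_xg_0+\eta(1+a\cdot g)g_0,&[V]_\theta&=0 .
\end{align*}
The right-hand sides of the two differential equations have zero $\theta_1$-mean, by \eqref{defa} and \eqref{defz}. So $b$ and $V$ are trigonometric polynomials. Finally set
\[
J=q\,(r_1+g\cdot y+g_0),
\]
\[
H=\omega_1J+\tfrac12J^2+\omega_*\cdot y+\tfrac12\,y\cdot y+b\cdot y+V .
\]
We choose first $\delta$, then $\eta$, then $z$ small enough. The function $f=H-\omega\cdot r-\frac12r\cdot r$ then satisfies $|f|_s<\eps$, and $|D|<\eps$.

Let us write the equations of motion. We have $\dot\theta_1=q(\omega_1+J)$. Since $H$ does not depend on $\vartheta$,
\[
\dot J=q\big(\nu\,\partial_xg_0-b'\cdot y-\partial_{\theta_1}V+(1,g)\cdot(\mu-Dr)\big).
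\]
Substituting $r_1=J/q-g\cdot y-g_0$ gives
\[
(1,g)\cdot Dr=\eta(1+a\cdot g)(J/q-g_0)+\eta\big(a-g+Gg-(a\cdot g)g\big)\cdot y .
\]
By the choice of $b$ and $V$, the terms containing $y$ and $g_0$ cancel in $\dot J$. The system \eqref{sys} becomes
\begin{align}
\dot\psi&=\omega_1+J,\qquad\dot J=q(\mu_1+g\cdot\mu_*)-\eta(1+a\cdot g)J,\label{e1}\\
\dot y&=\mu_*-\eta(G-ag^T)y-\eta aJ/q+\eta ag_0,\label{e2}\\
\dot\vartheta&=\omega_*+y+b+\dot\theta_1g .\label{e3}
\end{align}

\subsection{Absence of invariant tori}
Suppose that there is an $\alpha$-torus for some $\mu$, and take an orbit on it.

\emph{Step 1: $\mu=0$ and $J\equiv0$.} The pair $(\psi,J)$ is a quasi-periodic, hence recurrent, orbit of the autonomous system \eqref{e1} on the cylinder. Its rotation number is $\omega_1\neq0$. By the Poincar\'e--Bendixson theorem it is periodic. A simple closed curve winds at most once around the cylinder, so the period is $P$ and $J$ has zero time average.

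Since $y$ is quasi-periodic, the limit
\[
\bar y(t)=\lim_{K\to\infty}\frac1K\sum_{j=0}^{K-1}y(t+jP)
\]
exists uniformly in $t$. It is $P$-periodic and has the same time average as $y$. Because $k\nu/\omega_1$ is irrational, it solves \eqref{e2} without the term $\eta ag_0$.

Let $\Sigma=\sup|J|+\sup|\bar y|$. In the following estimates $C$ is independent of $\eta$, $z$ and $\mu$. Averaging the equation of $\bar y$ over a period gives $|\mu_*|\leq C\eta\Sigma$. Averaging that of $J$ then gives $|\mu_1|\leq C\eta\Sigma$. Hence $|\dot J|+|\dot{\bar y}|\leq C\eta\Sigma$, and in particular $\sup|J|\leq C\eta\Sigma$.

It remains to bound the average of $\bar y$. The time averages of $\dot\vartheta$ and $\dot\theta_1g$ are $\omega_*$ and $\omega_1[g]_\theta$. By \eqref{e3}, the average of $\bar y$ is thus the opposite of that of $\tilde b=b-[b]_\psi$. Now
\[
\int_0^P\tilde b\,(\omega_1+J)\,dt=\int_0^P\tilde b\,\dot\psi\,dt=0,
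\]
so this average is at most $C\sup|J|$ in norm.

Altogether $\Sigma\leq C\eta\Sigma$. If $\eta$ was chosen small enough, $\Sigma=0$, and then $\mu=0$.

\emph{Step 2: secular growth.} We now have $\psi=\psi_0+\omega_1t$ and $x=x_0+\nu t$. By \eqref{adj} and \eqref{e2},
\[
\frac d{dt}(\xi\cdot y)=\frac\eta2\,(a\cdot\xi_0)\,e^{i\varrho t}\big(ze^{ikx}+\bar ze^{-ikx}\big).
\]
The first term on the right is a non-zero constant times $(a\cdot\xi_0)e^{il\psi}z$, so its time average is non-zero by \eqref{defz}. The second has zero average, since $2k\nu\notin\omega_1\Z$. Thus $\xi\cdot y$ grows linearly, although $\xi$ and $y$ are bounded. This contradiction proves Theorem \ref{D}. \qed

\section{An application to coupled rotators}\label{appl}

Consider $n$ rotators coupled by a real analytic potential:
\begin{equation}\label{rot}
\ddot\theta_j+\eta_j\dot\theta_j+\partial_{\theta_j}V(\theta,\nu t)=\mu_j,\qquad 0\leq\eta_1\leq\dots\leq\eta_n\leq M .
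\end{equation}

\begin{cor}
Let $\alpha=(\omega,\nu)$ be Diophantine and $0<\kappa\leq1$. There is $\eps_0>0$, independent of the rates $\eta_j$, with the following property. If $|V|_s\leq\eps_0$, and if either $n\leq2$ or $\eta_2\geq\kappa\eta_n$, then for suitable torques $\mu_j$ the system \eqref{rot} has an analytic $\alpha$-torus. This torus is attracting if $\eta_1\geq\kappa\eta_n>0$.
\end{cor}

\begin{proof}
Put $r=\dot\theta-\omega$, and apply Theorem \ref{A} with $Q=I$, $R=0$, $f=V$, $Y=0$ and $D=\operatorname{diag}(\eta_j)$. The constant $D\omega$ is absorbed in the translation.
\end{proof}

\begin{rmk}
Tidal coefficients vary along an eccentric orbit. Replace $\eta_j$ in \eqref{rot} by $\eta_jc_j(\nu t)$, where the $c_j$ are fixed analytic functions of mean one. This adds the field $Y^r_j=-\eta_j(c_j-1)(\omega_j+r_j)$, which satisfies \eqref{hyp} when $\eta_n$ is small. The corollary therefore still holds for small rates, again with no relation between their size and that of $V$.
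\end{rmk}

\appendix

\section{Newton's scheme \& Lipschitz regularity}

The two arguments below are standard, and we include them for completeness. The first follows \cite{Z}. The second uses log-convexity as in the appendix of \cite{Ma}, which in turn follows F\'ejoz. The notation is that of Section \ref{main}.

\begin{prop}[Existence]\label{newton}
If $\eps_0$ is small enough, $F$ has a real zero $(w,\mu)$ with $\av u=0$ and $\norm w_{s/2}+|\mu|\leq C\eps$.
\end{prop}

\begin{proof}
Let $\sigma_j=s/2+2^{-j}s/4$ and $(w_0,\mu_0)=(0,0)$. As long as $\norm{w_j}_{\sigma_j}\leq\delta_0$, apply Proposition \ref{inverse} with $g=-F(w_j,\mu_j)$ and $\beta=\sigma_j-\sigma_{j+1}$. Add the resulting $(\Delta_j,b_j)$ to $(w_j,\mu_j)$.

Put $e_j=\norm{F(w_j,\mu_j)}_{\sigma_j,0}$ and $c=2\tau'$. By \eqref{quad}, \eqref{inv1} and \eqref{inv2},
\[
\norm{\Delta_j}_{\sigma_{j+1}}+|b_j|\leq C_12^{cj}e_j,\qquad e_{j+1}\leq C_12^{cj}e_j^2 .
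\]
The numbers $d_j=C_12^{c(j+1)}e_j$ satisfy $d_{j+1}\leq d_j^2$ and $d_0\leq C\eps$. For $\eps_0$ small, the sum of the norms of the corrections is at most $2d_0<\delta_0$. The iteration therefore never stops, and it converges in $\norm\cdot_{s/2}$ to a zero of $F$. Each step preserves reality and the condition $\av u=0$.
\end{proof}

\begin{prop}[Lipschitz continuity]\label{lip}
There are $\delta_1,C>0$ with the following property. Suppose that $F(w,\mu)=0$, that $\norm w_{s/2},\norm{\tilde w}_{s/2}\leq\delta_1$, and that $\av u=\av{\tilde u}$. Then, for every $\tilde\mu$,
\[
\norm{\tilde w-w}_0+|\tilde\mu-\mu|\leq C\norm{F(\tilde w,\tilde\mu)}_{s/4,0}.
\]
In particular the torus and the translation of Theorem \ref{A} are locally unique.
\end{prop}

\begin{proof}
Let $\Delta=\tilde w-w$ and $b=\tilde\mu-\mu$. By \eqref{quad} and the last assertion of Proposition \ref{inverse}, with $\sigma=\beta=s/4$,
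\[
\norm\Delta_0+|b|\leq C\norm{F(\tilde w,\tilde\mu)}_{s/4,0}+C\norm\Delta_{s/4}^2 .
\]
By log-convexity, $\norm\Delta_{s/4}^2\leq\norm\Delta_0\norm\Delta_{s/2}\leq2\delta_1\norm\Delta_0$. For small $\delta_1$ this term is absorbed by the left-hand side.
\end{proof}

\end{document}
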